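\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\L{\mathbb{L}}
\def\F{\mathcal{F}}
\def\C{\mathcal{C}}
\newcommand{\Ai}{\operatorname{Ai}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title[The integral test in last passage percolation]{Decorrelation of Extreme Deviations and the Integral Test in Last Passage Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

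\begin{abstract}
For last passage percolation on $\Z^2$ with exponential or geometric weights, let $\chi_n$ be the passage time from $(1,1)$ to $(n,\lfloor\gamma n\rfloor)$, normalized to converge to the GUE Tracy--Widom law. We determine exactly which monotone boundaries the sequence $\{\chi_n\}$ crosses infinitely often. For nondecreasing $\varphi>0$, the event that $\chi_n\le-\varphi(n)$ infinitely often has probability $0$ or $1$ according as $\sum_n n^{-1}\varphi(n)^{47/8}e^{-\varphi(n)^3/12}$ converges or diverges. For $\chi_n\ge\varphi(n)$ the corresponding series is $\sum_n n^{-1}e^{-\frac43\varphi(n)^{3/2}}$. This refines to all orders the law of iterated logarithm studied by Ledoux and by Basu, Ganguly, Hegde and Krishnapur, whose leading constants were found by Baslingker, Basu, Bhattacharjee and Krishnapur. The main new ingredient is a two-time estimate showing that a lower deviation of depth $x$ at time $n$ lasts for a time of order only $nx^{-6}$.
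\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

Planar last passage percolation (LPP) with exponential or geometric weights is among the best understood models in the Kardar--Parisi--Zhang (KPZ) universality class. The law of a single passage time is known in great detail. This article is about the almost sure behaviour of the whole sequence of passage times along a ray. Throughout, $\{\xi_v\}_{v\in\Z^2}$ are i.i.d.\ and have one of the following laws:
\[
\text{(E) exponential of rate one;}\qquad \text{(G) } \P(\xi_v=j)=(1-q)q^j,\ j\ge0,\ \text{ for some } q\in(0,1).
\]

\begin{definition}
For $u\preceq v$ in the coordinatewise order on $\Z^2$, let $T_{u,v}$ be the maximum of $\sum_{w\in\pi}\xi_w$ over up/right paths $\pi$ from $u$ to $v$. Fix $\gamma\in(0,\infty)$ and, for integers $n\ge1/\gamma$, put $T_n:=T_{(1,1),(n,\lfloor\gamma n\rfloor)}$.
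\end{definition}

The limit shape $g$ and the fluctuation scale $\sigma$ are
\begin{align*}
\text{(E)}\quad g(v)&=(\sqrt{v_1}+\sqrt{v_2})^2, & \sigma(v)&=\frac{(\sqrt{v_1}+\sqrt{v_2})^{4/3}}{(v_1v_2)^{1/6}},\\
\text{(G)}\quad g(v)&=\frac{q(v_1+v_2)+2\sqrt{qv_1v_2}}{1-q}, & \sigma(v)&=\frac{q^{1/6}(\sqrt{v_1}+\sqrt{qv_2})^{2/3}(\sqrt{v_2}+\sqrt{qv_1})^{2/3}}{(1-q)(v_1v_2)^{1/6}}.
\end{align*}
Johansson \cite{Jo} proved that
\[
\chi_n:=\frac{T_n-g(1,\gamma)\,n}{\sigma(1,\gamma)\,n^{1/3}}
\]
converges weakly to the GUE Tracy--Widom law, whose distribution function we call $F$. Ledoux \cite{Le} initiated the study of the law of iterated logarithm for $\{\chi_n\}$ and conjectured that almost surely
\begin{equation}\label{e:lil}
\liminf_{n\to\infty}\frac{\chi_n}{(\log\log n)^{1/3}}=-12^{1/3},\qquad \limsup_{n\to\infty}\frac{\chi_n}{(\log\log n)^{2/3}}=\Big(\frac34\Big)^{2/3}.
\end{equation}
He showed that the $\limsup$ is positive and at most the conjectured value, and that the $\liminf$ is not $-\infty$. For exponential weights, Basu, Ganguly, Hegde and Krishnapur \cite{BGHK} proved that the $\liminf$ is a strictly negative constant. Baslingker, Basu, Bhattacharjee and Krishnapur \cite[Theorem 1.7]{BBBK} then established \eqref{e:lil} for exponential weights and $\gamma=1$.

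A statement like \eqref{e:lil} locates the envelope of $\{\chi_n\}$ only up to a factor $1+o(1)$. For simple random walk, the complete description of the envelope is the integral test of Kolmogorov, Petrowsky, Erd\H{o}s and Feller \cite{Er,Fe}. Our first main result is the corresponding test for LPP, for both tails, both weight distributions and every direction.

\begin{maintheorem}\label{t:main}
Assume {\rm(E)} or {\rm(G)}, let $\gamma\in(0,\infty)$, and let $\varphi:\N\to(0,\infty)$ be nondecreasing.
\begin{enumerate}
\item[(i)] $\P\big(\chi_n\le-\varphi(n)\text{ infinitely often}\big)$ equals $0$ or $1$ according as
\[
\sum_{n}\frac{\varphi(n)^{47/8}}{n}\exp\Big(-\frac{\varphi(n)^3}{12}\Big)\quad\text{converges or diverges.}
\]
\item[(ii)] $\P\big(\chi_n\ge\varphi(n)\text{ infinitely often}\big)$ equals $0$ or $1$ according as
\[
\sum_{n}\frac1n\exp\Big(-\frac43\varphi(n)^{3/2}\Big)\quad\text{converges or diverges.}
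\]
\end{enumerate}
\end{maintheorem}

Write $\log_p$ for the $p$-fold iterated logarithm. Substituting into the two series gives every correction to \eqref{e:lil}.

\begin{corollary}
Let $p\ge4$ and $\delta\in\R$. Each of the inequalities
\begin{align*}
\chi_n&\le-\Big[12\Big(\log_2n+\tfrac{71}{24}\log_3n+\textstyle\sum_{i=4}^{p}\log_in+\delta\log_pn\Big)\Big]^{1/3},\\
\chi_n&\ge\Big[\tfrac34\Big(\log_2n+\log_3n+\textstyle\sum_{i=4}^{p}\log_in+\delta\log_pn\Big)\Big]^{2/3}
\end{align*}
almost surely holds finitely often if $\delta>0$, and infinitely often if $\delta\le0$.
\end{corollary}

In particular \eqref{e:lil} holds in the full setting of \cite{Le}. This includes geometric weights, which the method of \cite{BGHK} did not reach.

Our second main result gives, up to constant factors, the probability of an extreme deviation somewhere in a dyadic block. Here $a\asymp b$ means that $a/b$ is bounded above and below by positive constants depending only on $\gamma$ and the weight distribution.

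\begin{maintheorem}\label{t:block}
For all large $N$ and all $2\le x\le(\log N)^{1/5}$,
\[
\P\Big(\min_{N\le n<2N}\chi_n\le-x\Big)\asymp x^{47/8}e^{-x^3/12},\qquad
\P\Big(\max_{N\le n<2N}\chi_n\ge x\Big)\asymp e^{-\frac43x^{3/2}}.
\]
\end{maintheorem}

\subsection{Background and related results}
Put $F_-(x):=F(-x)$ and $F_+(x):=1-F(x)$. The asymptotics of the Tracy--Widom tails \cite{TW,DIK,BBD} give
\begin{equation}\label{e:tw}
F_-(x)\asymp x^{-1/8}e^{-x^3/12},\qquad F_+(x)\asymp x^{-3/2}e^{-\frac43x^{3/2}}\qquad(x\ge1/4).
\end{equation}
So Theorem \ref{t:block} says that a dyadic block offers about $x^6$ separate chances for a lower deviation of size $x$, and about $x^{3/2}$ for an upper deviation. These numbers have a heuristic explanation. The function $F_-$ changes by a constant factor when $x$ moves by $x^{-2}$. Over $k$ steps $\chi_n$ moves by about $(k/n)^{1/3}$. Equating the two gives $k=nx^{-6}$. For $F_+$ the relevant shift is $x^{-1/2}$, which gives $k=nx^{-3/2}$.

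The difficulty is to prove that a deviation does not last longer than this. For the upper tail, the time scale $x^{-3/2}$ appears in the work of Liu and Zhang \cite{LZ} on the conditioned KPZ fixed point, where the lower tail counterpart is mentioned as open. In the lower tail, the direct use of superadditivity gives decorrelation only when $k/n\gg x^{-3/2}$, far from $x^{-6}$. Point-to-line comparisons as in \cite{BGHK}, and tail estimates with a factor $1+o(1)$ in the exponent as in \cite{BBBK}, lose too much to detect powers of $x$.

We use the following dichotomy instead. Look at the profile of passage times to the antidiagonal at time $n$. If it rises well above a certain parabola, a deviation at time $n+k$ is conditionally unlikely. If it stays below the parabola, then at a modest cost the fresh weights produce a \emph{deeper} deviation at an earlier time $n+\eta k$. The one-point estimate shows that this deeper deviation is very rare, so such profiles are very rare too. No multi-time formula is needed.

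\medskip\noindent\textbf{Other sources.}
The overall scheme of short windows and a second moment bound is classical \cite{Er,Fe,Pi}. We use Ledoux's form of Ottaviani's inequality \cite{Le}. Controlling a maximum over a segment by a single passage time to a point beyond it is a device from \cite{BSS}. Rates of convergence to $F$ on a fixed half-line were obtained for the Laguerre ensemble by El Karoui \cite{EK}; we need a rate on the whole line, and prove it by the same Fredholm determinant comparison. Related almost sure laws include those of \cite{PZ,BCEHK} for minor processes of random matrices and of \cite{DGL} for the KPZ fixed point.

\subsection{Organization of the article}
Section \ref{s:test} states four estimates and deduces Theorems \ref{t:main} and \ref{t:block} from them. Section \ref{s:decor} proves the three estimates that involve several times. Section \ref{s:one} proves the one-point estimate and is the only place where exact formulas are used.

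\section{The integral test: Proofs of Theorems \ref{t:main} and \ref{t:block}}\label{s:test}

Positive constants $c,C$ may change from line to line. They, and the meaning of ``large'', depend only on $\gamma$ and the weight distribution.

\subsection{Notation and the main estimates}
For $v\in\Z^2$ call $|v|:=v_1+v_2$ its \emph{level}, and let $\omega(v):=v_2-\gamma v_1$. Let $\Z_+=\{0,1,\dots\}$ and $\L_n:=\{v\in\Z_+^2:|v|=n\}$. Set
\[
\mathbf e:=\frac{(1,\gamma)}{1+\gamma},\qquad\sigma_*:=\sigma(\mathbf e),\qquad\ell(v):=\nabla g(\mathbf e)\cdot v,\qquad\Psi:=\ell-g.
\]
In both models $g$ is a linear function plus a positive multiple of $\sqrt{v_1v_2}$. Hence $\Psi(v)$ is a positive multiple of $(\sqrt{v_2}-\sqrt{\gamma v_1})^2$, and
\begin{equation}\label{e:curv}
c\,\omega(v)^2/|v|\le\Psi(v)\le C\,\omega(v)^2/|v|\qquad(v\in\Z_+^2\setminus\{0\}).
\end{equation}
For $u\preceq v$ define
\[
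h(u,v):=T_{u,v}-\xi_u-\ell(v-u),\qquad\bar h(v):=h(0,v)+\Psi(v)=T_{0,v}-\xi_0-g(v).
\]
The variable $h(u,v)$ depends only on weights with level in $(|u|,|v|]$, and it has the law of $h(0,v-u)$. For $u\preceq w$ and $|u|\le n\le|w|$,
\begin{equation}\label{e:comp}
h(u,w)=\max\{h(u,v)+h(v,w):u\preceq v\preceq w,\ |v|=n\}.
\end{equation}
In particular $h$ is superadditive. Let $\C$ be the cone of nonzero $v\in\Z_+^2$ with $v_1\wedge v_2\ge\frac14(\mathbf e_1\wedge\mathbf e_2)|v|$. On $\C$ we have $\sigma(v)\asymp|v|^{1/3}$.

\begin{proposition}\label{p:one}
For all $v\in\C$ and $y\in\R$,
\[
\big|\P(\bar h(v)\le\sigma(v)y)-F(y)\big|\le C|v|^{-1/4},\qquad\P\big(|\bar h(v)|\ge\sigma(v)|y|\big)\le Ce^{-c|y|}.
\]
\end{proposition}

Suppose that $|v|=n$ is large and $|\omega(v)|\le n^{2/3}\log n$. Then $v\in\C$ and $\sigma(v)=\sigma_*n^{1/3}(1+O(n^{-1/3}\log n))$. Since $F$ is Lipschitz and satisfies \eqref{e:tw}, we get, uniformly in $y$,
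\begin{equation}\label{e:one}
\P\big(\pm\bar h(v)\ge\sigma_*n^{1/3}y\big)=F_\pm(y)+O(n^{-1/4}).
\end{equation}
We only consider deviations $x\le C(\log n)^{3/10}$. For these $e^{Cx^3}=n^{o(1)}$, so errors of size $n^{-c}$ are negligible compared with $F_\pm(x)$. We also record that for $x\ge1$ and \emph{all} $u\in\R$,
\begin{equation}\label{e:shift}
F_-(x+u)\le CF_-(x)e^{-x^2u/4},\qquad F_+(x+u)\le CF_+(x)e^{-2\sqrt x\,u}.
\end{equation}
For $u\ge-3x/4$ this follows from \eqref{e:tw} and the convexity of $x^3$ and $x^{3/2}$. For $u<-3x/4$ the right hand sides are bounded below, again by \eqref{e:tw}.

It is convenient to measure time by level. Translate the environment so that $T_n=T_{0,v_n}$ with $v_n=(n-1,\lfloor\gamma n\rfloor-1)$. Fix an up/right path $(p_n)_{n\ge0}$ from $0$ that passes through every $v_n$. Then $|p_n|=n$ and $|\omega(p_n)|\le C$. Put
\[
H_n:=h(0,p_n),\qquad Z_n:=\frac{H_n}{\sigma_*n^{1/3}},\qquad A_n^\pm(x):=\{\pm Z_n\ge x\}.
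\]
With $\nu(n):=|v_n|=(1+\gamma)n+O(1)$ we have
\begin{equation}\label{e:convert}
\chi_n=(1+O(n^{-1}))Z_{\nu(n)}+O\big((1+\xi_0)n^{-1/3}\big).
\end{equation}
Finally, set
\[
\kappa_-=6,\quad\kappa_+=\tfrac32,\qquad\Theta_-(x)=x^{47/8}e^{-x^3/12},\quad\Theta_+(x)=e^{-\frac43x^{3/2}}.
\]
Thus $\Theta_\pm(x)\asymp x^{\kappa_\pm}F_\pm(x)$ for $x\ge1$, and $\Theta_\pm$ decreases on $[3,\infty)$.

In the next three propositions either sign is fixed, and we drop it from $A_n$, $\kappa$ and $\Theta$. In all three, $n$ is large and $1\le x\le(\log n)^{1/4}$. By \eqref{e:one}, $\P(A_n(x))\asymp F_\pm(x)$ in this range.

\begin{proposition}[Short windows]\label{p:window}
There is $\delta_0>0$ such that
\[
\P\Big(\bigcup_{n\le m\le n+\delta_0nx^{-\kappa}}A_m(x)\Big)\le CF_\pm(x).
\]
\end{proposition}

\begin{proposition}[Decorrelation]\label{p:decor}
For every $m>n$, with $s:=x^\kappa(m-n)/m$,
\[
\P\big(A_n(x)\cap A_m(x)\big)\le CF_\pm(x)e^{-c\sqrt s}.
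\]
\end{proposition}

\begin{proposition}[Distant times]\label{p:far}
If $x\le x'\le(\log m)^{1/4}$ and $m\ge2n(x')^{18}$, then
\[
\P\big(A_n(x)\cap A_m(x')\big)\le CF_\pm(x)F_\pm(x').
\]
\end{proposition}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t:block}]
Outside the event $\{\xi_0>N^{1/6}\}$, whose probability is negligible, \eqref{e:convert} gives
\[
A_{\nu(n)}(x+x^{-2})\subset\{\pm\chi_n\ge x\}\subset A_{\nu(n)}(x-x^{-2})\qquad(N\le n<2N).
\]
By \eqref{e:tw}, changing $x$ by $x^{-2}$ changes $\Theta(x)$ by a bounded factor. So it suffices to show that $\P(\bigcup_{N\le n<2N}A_{\nu(n)}(x))\asymp\Theta(x)$ for $1\le x\le2(\log N)^{1/5}$.

The interval $[\nu(N),\nu(2N)]$ is covered by $Cx^\kappa$ windows as in Proposition \ref{p:window}. This gives the upper bound. For the lower bound, consider the grid
\begin{equation}\label{e:grid}
\mathcal N(N,x):=\big\{\nu\big(N+i\lceil Nx^{-\kappa}\rceil\big):0\le i<x^\kappa/2\big\}\subset\{\nu(n):N\le n<2N\}.
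\end{equation}
Let $S$ be the number of $n\in\mathcal N(N,x)$ for which $A_n(x)$ occurs. Then $\E S\asymp\Theta(x)$. Two grid points that are $i$ steps apart have $s\ge ci$ in Proposition \ref{p:decor}, so $\E S^2\le C\,\E S$. Hence $\P(S>0)\ge(\E S)^2/\E S^2\ge c\,\Theta(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $d=3$ for the lower tail and $d=3/2$ for the upper tail. For large $n$ put
\[
\varphi_1(n)=\tfrac12(\log\log n)^{1/d},\qquad\varphi_2(n)=3(\log\log n)^{1/d}.
\]
Then $\Theta(\varphi_1(n))\log n\to\infty$ and $\sum_n\Theta(\varphi_2(n))/n<\infty$. For nondecreasing $\psi\to\infty$, Cauchy condensation shows that $\sum_n\Theta(\psi(n))/n$ and $\sum_j\Theta(\psi(2^j))$ converge or diverge together.

\medskip\noindent\textbf{The convergent case.}
Suppose $\sum_n\Theta(\varphi(n))/n<\infty$. Then $\varphi\to\infty$, and the series for $\psi:=\varphi\wedge\varphi_2$ also converges. For large $j$, Theorem \ref{t:block} gives
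\[
\P\big(\pm\chi_n\ge\psi(n)\text{ for some }2^j\le n<2^{j+1}\big)\le C\,\Theta(\psi(2^j)).
\]
The Borel--Cantelli lemma finishes this case, because $\varphi\ge\psi$.

\medskip\noindent\textbf{The divergent case.}
Suppose $\sum_n\Theta(\varphi(n))/n=\infty$, and let $\psi:=(\varphi\vee\varphi_1)\wedge\varphi_2$. The series for $\psi$ also diverges. Indeed, if $\varphi(n)\le\varphi_1(n)$ for infinitely many $n$, then for such $n$ the $n$th partial sum is at least $\Theta(\varphi_1(n))(\log n-C)$ by monotonicity. Otherwise $\psi\le\varphi$ eventually. By the convergent case, almost surely $\pm\chi_n<\varphi_2(n)$ eventually. Moreover $\psi(n)\ge\varphi(n)$ whenever $\psi(n)<\varphi_2(n)$. So it suffices to prove that $\pm\chi_n\ge\psi(n)$ infinitely often, almost surely.

Take $j_0$ large. For $j\ge j_0$ let $x_j:=\psi(2^{j+1})+\psi(2^{j+1})^{-2}$. This sequence is nondecreasing and $x_j^d\asymp\log j$. Let $\mathcal N$ be the union of the disjoint grids $\mathcal N(2^j,x_j)$, $j\ge j_0$. For $n\in\mathcal N(2^j,x_j)$ write $x(n):=x_j$ and $E_n:=A_n(x(n))$. Then
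\[
\sum_{n\in\mathcal N}\P(E_n)\ge c\sum_{j\ge j_0}\Theta(x_j)=\infty.
\]

Fix $n\in\mathcal N$, write $x=x(n)$, and consider $m\in\mathcal N$ with $m>n$. If $m\ge2nx(m)^{18}$, Proposition \ref{p:far} gives $\P(E_n\cap E_m)\le C\,\P(E_n)\P(E_m)$.

Call the remaining $m$ \emph{close}. They satisfy $m\le n^2$, hence $x\le x(m)\le Cx$ and $m\le Cnx^{18}$. Since $E_m\subset A_m(x)$, Proposition \ref{p:decor} applies with $s=x^\kappa(m-n)/m$. Among the close $m\le2n$, at most $C(1+t)$ have $s\le t$, for every $t\ge0$. There are at most $Cx^\kappa\log x$ close $m>2n$, and they all have $s\ge x^\kappa/2$. Therefore
\[
\sum_{m\text{ close}}\P(E_n\cap E_m)\le C\,\P(E_n).
\]
The Kochen--Stone lemma \cite{KS} states that when $\sum\P(E_n)=\infty$,
\[
\P(E_n\text{ infinitely often})\ge\limsup_{L\to\infty}\frac{\big(\sum_{n\le L}\P(E_n)\big)^2}{\sum_{n,m\le L}\P(E_n\cap E_m)}.
\]
The bounds above show that the right hand side is positive.

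For $2^j\le n<2^{j+1}$ we have $x_j\ge\psi(n)+\psi(n)^{-2}$. So by \eqref{e:convert} the event
\[
\Big\{\limsup_{n\to\infty}\psi(n)^2\big(\pm\chi_n-\psi(n)\big)\ge1\Big\}
\]
has positive probability. Changing finitely many weights changes $T_n$ by an amount bounded in $n$, and $\psi(n)^2n^{-1/3}\to0$. Hence this is a tail event, and it has probability one.
\end{proof}

\subsection{Sharpness and possible extensions}
Theorem \ref{t:main} decides every monotone boundary, and monotonicity cannot be dropped. If $\varphi(n)=1$ when $n$ is a power of two and $\varphi(n)=n$ otherwise, then both series converge, while both events have positive probability by weak convergence.

We do not identify asymptotic constants in Theorem \ref{t:block}. Nor do we treat the point-to-line and half-space passage times, for which \cite{BBBK} proves laws of iterated logarithm. For general weight distributions, the one-point input of Proposition \ref{p:one} is not available.

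\section{Decorrelation of extreme deviations: Proofs of Propositions \ref{p:window}--\ref{p:far}}\label{s:decor}

Let $\F_n$ be the $\sigma$-algebra generated by the weights of level at most $n$.

\subsection{Passage times to a line}
We need the same estimates for paths that leave a point and for paths that arrive at a point. In this subsection $h^*(v,w)$ denotes either $h(v,w)$ throughout or $h(-w,-v)$ throughout. In both cases $h^*$ is superadditive and $h^*(v,w)$ has the law of $h(0,w-v)$. Also, for $v\in\L_n$, the variable $h^*(v,w)$ is independent of $\{h^*(0,u)\}_{u\in\L_n}$.

\begin{lemma}\label{l:step}
There are $\rho,r_0>0$ with the following property. Let $r_0\le r\le n$ be integers, and let $W\subset\L_n$ be a nonempty set on which $\omega$ varies by at most $r^{2/3}$. Let $v_W\in W$ minimize $|\omega|$, and put $\omega_W=|\omega(v_W)|$ and $w=v_W+p_r$. Then for all $t\in\R$,
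\[
\P\Big(\max_{v\in W}\Big[h^*(0,v)+\frac{2\rho\,\omega(v)^2}n\Big]\ge t\Big)\le2\,\P\Big(\bar h(w)\ge t+\frac{\rho\,\omega_W^2}n-Cr^{1/3}\Big).
\]
\end{lemma}

\begin{proof}
Since $|w|\le2n$, \eqref{e:curv} lets us fix $\rho>0$ such that $\Psi(w)\ge5\rho\,\omega_W^2/n-C$. On $W$ we have $\omega(v)^2/n\le2\omega_W^2/n+2r^{1/3}$.

For $v\in W$, the vector $w-v$ has level $r$ and $|\omega(w-v)|\le r^{2/3}+C$. So it lies in $\C$, and $\Psi(w-v)\le Cr^{1/3}$. By Proposition \ref{p:one}, $\P(h^*(v,w)\ge-Cr^{1/3})\ge1/2$ for a suitable $C$.

On the event on the left of the lemma, select the first $v$, in a fixed order, at which the bracket is at least $t$. By independence and superadditivity, with conditional probability at least $1/2$ we have $h^*(0,w)\ge t-4\rho\,\omega_W^2/n-Cr^{1/3}$. Now add $\Psi(w)$ to both sides.
\end{proof}

This value of $\rho$ is fixed from now on.

\begin{lemma}\label{l:upper}
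Let $n$ be large.
\begin{enumerate}
\item[(i)] For all $y\ge0$,
\[
\P\Big(\max_{v\in\L_n}\Big[h^*(0,v)+\frac{2\rho\,\omega(v)^2}n\Big]\ge yn^{1/3}\Big)\le Ce^{-cy}.
\]
\item[(ii)] For all $k\ge1$ and $1\le x\le(\log n)^{3/10}$,
\[
\P\Big(\max_{v\in\L_n}\Big[h^*(0,v)+\rho\,\omega(v)^2\Big(\frac1n-\frac1k\Big)\Big]\ge\sigma_*xn^{1/3}\Big)\le C\Big(1+x^{3/2}\,\frac{k\wedge n}n\Big)^{1/2}F_+(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Given $r$, let $W_i=\{v\in\L_n:i\le r^{-2/3}\omega(v)<i+1\}$ for $i\in\Z$. On $W_i$ we have $\omega^2\ge a_ir^{4/3}$, where $a_i:=(|i|-1)_+^2$.

(i) Take $r=n$. The point $w$ of Lemma \ref{l:step} lies in $\C$, because $w\succeq p_n$ and $|w|=2n$. By that lemma and Proposition \ref{p:one}, the set $W_i$ contributes at most $Ce^{-c(y+a_i)}$. Sum over $i$.

(ii) Suppose the bracket is nonnegative at some $v$ with $|\omega(v)|>xn^{2/3}$. Then the event in (i) occurs with $y=\rho x^2$, which has probability at most $Ce^{-cx^2}\le CF_+(x)$.

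For the other $v$, take $r=\lfloor nx^{-3/2}\rfloor$ and intersect each $W_i$ with $\{|\omega|\le xn^{2/3}\}$. At most $Cx^2$ of these sets are nonempty. Apply Lemma \ref{l:step} with $t=\sigma_*xn^{1/3}+\rho a_ir^{4/3}/k$. The $i$th set contributes at most
\[
2\,\P\Big(\bar h(w)\ge\sigma_*xn^{1/3}+\frac{\rho a_ir^{4/3}}{k\wedge n}-Cr^{1/3}\Big).
\]
Put $s=x^{3/2}(k\wedge n)/n$. After division by $\sigma_*|w|^{1/3}=\sigma_*(n+r)^{1/3}$, the threshold is at least $x+x^{-1/2}(ca_i/s-C)$. By \eqref{e:one} and \eqref{e:shift}, the contribution is at most $CF_+(x)e^{-ca_i/s}+Cn^{-1/4}$. Finally, $\sum_ie^{-ca_i/s}\le C(1+s)^{1/2}$.
\end{proof}

The next lemma bounds the cost of making all passage times to a line low at once. It plays the part that the point-to-line estimate \cite[Theorem 1.2]{BGHK} plays in that paper, but it needs only point-to-point input.

\begin{lemma}\label{l:low}
For large $n$ and $1\le y\le(\log n)^{3/10}$,
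\[
\P\Big(\max_{v\in\L_n}\Big[h^*(0,v)+\frac{\rho\,\omega(v)^2}n\Big]\le-yn^{1/3}\Big)\ge e^{-Cy^3}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{l:upper}(i) there is $C_0$ such that
\[
D_1:=\Big\{\max_{v\in\L_n}\big[h^*(0,v)+2\rho\,\omega(v)^2/n\big]\le C_0n^{1/3}\Big\}
\]
has probability at least $1/2$. Let
\[
W:=\{v\in\L_n:\rho\,\omega(v)^2\le(y+C_0)n^{4/3}\},\qquad D_2:=\Big\{\max_{v\in W}h^*(0,v)\le-(2y+C_0)n^{1/3}\Big\}.
\]
The required inequality holds for $v\notin W$ on $D_1$, and for $v\in W$ on $D_2$. Both events are decreasing in the weights, so the Harris inequality gives $\P(D_1\cap D_2)\ge\P(D_2)/2$.

Let $w=p_{2n}$. For $v\in W$ we have $|w-v|=n$, $|\omega(w-v)|\le C\sqrt y\,n^{2/3}$ and $\Psi(w-v)\le Cyn^{1/3}$. Let $z>0$, and let $C_1$ be a large constant that does not depend on $z$. Suppose that $h^*(0,w)\le-\sigma_*(z+C_1y)n^{1/3}$ and that $D_2$ fails. At the first $v\in W$ violating $D_2$, superadditivity gives
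\[
h^*(v,w)+\Psi(w-v)\le-\sigma_*zn^{1/3}.
\]
By independence and \eqref{e:one}, it follows that
\[
\P(D_2)\ge F_-\big(2^{-1/3}(z+C_1y)\big)-F_-(z)-Cn^{-1/4}.
\]
Take $z=Ky$, with $K$ so large that $2^{-1/3}(K+C_1)\le0.9K$ and that $F_-(u)\le\frac12F_-(0.9u)$ for all $u\ge K$. Then $\P(D_2)\ge\frac12F_-(0.9Ky)-Cn^{-1/4}\ge e^{-Cy^3}$.
\end{proof}

\subsection{The lower tail}
Here $A_n=A_n^-$ and $\kappa=6$. We begin with the central estimate.

\begin{proof}[Proof of Proposition \ref{p:decor} for the lower tail]
For bounded $s$ the claim follows from $\P(A_n(x))\le CF_-(x)$, so assume that $s$ exceeds a large constant. Put $k=m-n$, so that $k\ge mx^{-6}\ge\sqrt n$. For a small constant $\eta\in(0,1/2)$ define
\[
k'=\lfloor\eta k\rfloor,\qquad m'=n+k',\qquad V=\{v\in\L_n:v\preceq p_{m'}\}.
\]
Let $v\in V$. The vector $p_m-v$ has level $k$ and satisfies $p_m-v\succeq p_m-p_{m'}$, so it lies in $\C$. Also $\omega(p_m-v)=\omega(p_{m'}-v)+O(1)$. By \eqref{e:curv} we can therefore fix $\eta$ so that
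\begin{equation}\label{e:eta}
\Psi(p_m-v)\le\frac{\rho\,\omega(p_{m'}-v)^2}{k'}+1\qquad(v\in V).
\end{equation}

Let $b=-\sigma_*xm^{1/3}$, so that $A_m(x)=\{H_m\le b\}$. Let $y\in[1,x]$, to be chosen below, and define
\[
Q:=\big\{h(0,v)\le b+\Psi(p_m-v)+yk^{1/3}\text{ for all }v\in V\big\}\in\F_n.
\]

\medskip\noindent\textbf{Step 1: off $Q$, a deviation at time $m$ is unlikely.}
On $Q^c$ choose, in an $\F_n$-measurable way, a point $v\in V$ at which the inequality fails. If $H_m\le b$, superadditivity forces $h(v,p_m)+\Psi(p_m-v)\le-yk^{1/3}$. By Proposition \ref{p:one}, this has conditional probability at most $F_-(cy)+Ck^{-1/4}\le Ce^{-cy^3}$ given $\F_n$. Since $A_n(x)\in\F_n$,
\begin{equation}\label{e:step1}
\P\big(A_n(x)\cap A_m(x)\big)\le CF_-(x)e^{-cy^3}+\P(Q).
\end{equation}

\medskip\noindent\textbf{Step 2: the event $Q$ is rare.}
Let
\[
R:=\big\{h(v,p_{m'})+\Psi(p_m-v)\le-2yk^{1/3}\text{ for all }v\in V\big\}.
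\]
This event is independent of $\F_n$. Apply Lemma \ref{l:low} to the paths arriving at $p_{m'}$, with $k'$ in place of $n$ and $Cy$ in place of $y$. Together with \eqref{e:eta}, this gives $\P(R)\ge e^{-C_2y^3}$ for a constant $C_2$.

On $Q\cap R$, the composition law \eqref{e:comp} gives $H_{m'}\le b-yk^{1/3}$. As $m'\le m$ and $(k/m)^{1/3}=s^{1/3}x^{-2}$, this implies $Z_{m'}\le-x-ys^{1/3}/(\sigma_*x^2)$. Hence, by \eqref{e:one} and \eqref{e:shift},
\begin{equation}\label{e:step2}
\P(Q)=\frac{\P(Q\cap R)}{\P(R)}\le Ce^{C_2y^3}\Big[F_-(x)\exp\Big(-\frac{ys^{1/3}}{4\sigma_*}\Big)+n^{-1/4}\Big].
\end{equation}

\medskip\noindent\textbf{Step 3: the choice of $y$.}
Take $y=\theta s^{1/6}$, where $\theta\in(0,1]$ is a constant with $C_2\theta^2\le1/(8\sigma_*)$. Then $1\le y\le x$, because $s$ is large and $s\le x^6$. Since $\sqrt s\le x^3\le(\log n)^{3/4}$, the term $n^{-1/4}$ in \eqref{e:step2} is negligible. We obtain $\P(Q)\le CF_-(x)e^{-\theta\sqrt s/(8\sigma_*)}$. Substituting in \eqref{e:step1} completes the proof.
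\end{proof}

\begin{proof}[Proof of Proposition \ref{p:window} for the lower tail]
Let $K=\lfloor\delta_0nx^{-6}\rfloor$ and $U=\max_{0\le j\le K}\big(-h(p_n,p_{n+j})\big)\ge0$. For all $a\ge0$, $j\ge1$ and $y\ge0$,
\[
\P\big(h(p_a,p_{a+j})\le-yj^{1/3}\big)\le Ce^{-cy}.
\]
For large $j$ this follows from Proposition \ref{p:one}. For bounded $j$ it holds because the weights are nonnegative.

Let $y\ge1$, and consider the intervals $[a,a+2^i]\subset[n,n+K]$ with $a-n\in2^i\Z$. Outside an event of probability at most
\[
\sum_{i:\,2^i\le K}\frac K{2^i}\,C\exp\big(-cy(K/2^i)^{1/6}\big)\le Ce^{-cy},
\]
all of them satisfy $h(p_a,p_{a+2^i})\ge-yK^{1/6}2^{i/6}$. Every interval $[n,n+j]$ with $j\le K$ splits into such intervals, with at most one of each length. Superadditivity then gives $\P(U>CyK^{1/3})\le Ce^{-cy}$.

If $A_m(x)$ occurs for some $m\in[n,n+K]$, then $H_n\le-\sigma_*xn^{1/3}+U$. As $U$ is independent of $H_n$, \eqref{e:one} and \eqref{e:shift} bound the probability of this by
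\[
CF_-(x)\,\E\exp\Big(\frac{x^2U}{4\sigma_*n^{1/3}}\Big)+Cn^{-1/4}.
\]
Since $x^2K^{1/3}n^{-1/3}\le\delta_0^{1/3}$, the expectation is bounded once $\delta_0$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:far} for the lower tail]
The claim is trivial for bounded $x'$, so assume that $x'$ is large. Put $t=m^{1/3}(x')^{-2}$, so that $t\ge(x')^4n^{1/3}$. By superadditivity and independence,
\[
\P\big(A_n(x)\cap A_m(x')\big)\le\P(H_n\le-t)+\P(A_n(x))\,\P\big(h(p_n,p_m)\le-\sigma_*x'm^{1/3}+t\big).
\]
By Proposition \ref{p:one}, the first term is at most $Ce^{-c(x')^4}\le CF_-(x')^2\le CF_-(x)F_-(x')$. Since $m/2\le m-n\le m$, the last probability is at most $F_-(x'-C(x')^{-2})+Cm^{-1/4}\le CF_-(x')$.
\end{proof}

\subsection{The upper tail}
Here $A_n=A_n^+$ and $\kappa=3/2$.

\begin{proof}[Proof of Proposition \ref{p:window} for the upper tail]
We follow the Ottaviani argument of \cite{Le}. Let $K=\lceil nx^{-3/2}\rceil$, and condition on the first $m\in[n,n+K]$ at which $A_m(x)$ occurs. By Proposition \ref{p:one}, $h(p_m,p_{n+2K})\ge-CK^{1/3}$ with conditional probability at least $1/2$. So for any $\delta_0\le1$ the probability in question is at most
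\[
2\,\P\big(H_{n+2K}\ge\sigma_*xn^{1/3}-CK^{1/3}\big)\le2F_+(x-Cx^{-1/2})+Cn^{-1/4}\le CF_+(x).\qedhere
\]
\end{proof}

The remaining two proofs use a common decomposition. For $m=n+k$ define
\begin{align*}
X&:=\max_{v\in\L_n}\Big[h(0,v)+\rho\,\omega(v)^2\Big(\frac1n-\frac1k\Big)\Big],\\
Y&:=\max_{u\in\L_k}\Big[h(p_m-u,p_m)+\rho\,\omega(u)^2\Big(\frac1k-\frac1n\Big)\Big].
\end{align*}
If $v\in\L_n$, $u\in\L_k$ and $u+v=p_m$, then $\omega(u)+\omega(v)=O(1)$, and so $|\omega(u)|,|\omega(v)|\le C(k\wedge n)$. The two quadratic terms therefore cancel up to $O(1)$, and \eqref{e:comp} gives
\begin{equation}\label{e:XY}
H_m\le X+Y+C.
\end{equation}
The variable $Y$ is independent of $\F_n$. Lemma \ref{l:upper} applies to $X$, and also to $Y$ with $n$ and $k$ interchanged.

\begin{proof}[Proof of Proposition \ref{p:decor} for the upper tail]
Again assume that $s=x^{3/2}k/m$ exceeds a large constant, so that $k\ge\sqrt n$. Let
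\[
\Delta:=\sigma_*x(m^{1/3}-n^{1/3})\ge\tfrac13\sigma_*xkm^{-2/3}\ge\tfrac13\sigma_*m^{1/3}x^{-1/2}.
\]
For large $n$ the constant in \eqref{e:XY} is less than $\Delta/3$. Hence
\[
\P\big(A_n(x)\cap A_m(x)\big)\le\P\big(X\ge\sigma_*xn^{1/3}+\Delta/3\big)+\P(A_n(x))\,\P(Y\ge\Delta/3).
\]
We have $\Delta/3\ge\sigma_*n^{1/3}sx^{-1/2}/9$ and $(k\wedge n)/n\le2k/m$. Apply Lemma \ref{l:upper}(ii) at $x+sx^{-1/2}/9\le2x$, and then \eqref{e:shift}. The first term is at most $C\sqrt s\,F_+(x)e^{-2s/9}$.

We also have $\Delta/3\ge\sigma_*k^{1/3}s^{2/3}/9$, with $1\le s^{2/3}/9\le x$. So Lemma \ref{l:upper}(ii) gives $\P(Y\ge\Delta/3)\le Ce^{-cs}$. This proves the claim, even with $e^{-cs}$ in place of $e^{-c\sqrt s}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:far} for the upper tail]
Assume that $x'$ is large and let $t=m^{1/3}(x')^{-2}\ge(x')^4n^{1/3}$. By \eqref{e:XY},
\[
\P\big(A_n(x)\cap A_m(x')\big)\le\P(X\ge t)+\P(A_n(x))\,\P\big(Y\ge\sigma_*k^{1/3}(x'-C(x')^{-2})\big).
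\]
Lemma \ref{l:upper}(i) bounds the first term by $Ce^{-c(x')^4}\le CF_+(x)F_+(x')$. Since $(x')^{3/2}n/k\le1$, Lemma \ref{l:upper}(ii) and \eqref{e:shift} bound the last probability by $CF_+(x')$.
\end{proof}

\section{One-point estimates: Proof of Proposition \ref{p:one}}\label{s:one}

For bounded $|v|$ the proposition is trivial. In this section $(M,N)=v+(1,1)$ with $v\in\C$ large, and we write $G=T_{(1,1),(M,N)}$, $g=g(M,N)$ and $\sigma=\sigma(M,N)$. Thus $M\asymp N\asymp\sigma^3$. We shall prove that
\begin{equation}\label{e:goal}
\sup_{y\in\R}\big|\P(G\le g+\sigma y)-F(y)\big|\le C\sigma^{-9/10},\qquad\P(|G-g|\ge\sigma y)\le Ce^{-cy}\quad(y\ge0).
\end{equation}
This suffices. Indeed $T_{0,v}$ has the law of $G$, we have $g=g(v)+O(1)$ and $\sigma=\sigma(v)(1+O(|v|^{-1}))$, and $\xi_0$ has an exponential tail.

\subsection{The determinantal formulas}
In case (E), $G$ has the law of the largest eigenvalue of a complex Wishart matrix \cite{Jo}. Let
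\[
f(z)=\frac{z^N}{(1-z)^M},\qquad I_{M,N}(a)=\frac1{2\pi i}\oint f(z)e^{-az}\,dz,
\]
where the contour goes clockwise around $1$. By \cite[Propositions 2.1 and 2.2]{BBP}, after rescaling and substituting $w=1-z$ in the second contour integral there,
\[
\P(G\le t)=\det(1-K)_{L^2(t,\infty)},\qquad K(a,b)=\int_0^\infty I_{M,N}(a+r)\,e^{b+r}I_{N,M}(b+r)\,dr.
\]

In case (G), put $\alpha=\sqrt q$. For integers $t\ge0$, the RSK correspondence and Gessel's identity (see \cite{BR}) give
\begin{equation}\label{e:toep}
\P(G\le t)=(1-q)^{MN}D_t,
\end{equation}
where $D_t$ is the $t\times t$ Toeplitz determinant with symbol $(1+\alpha z)^M(1+\alpha/z)^N$. Let
\[
f(z)=\frac{(1-\alpha/z)^N}{(1-\alpha z)^M},\qquad I_{M,N}(a)=\frac1{2\pi i}\oint_{|z|=1}f(z)z^{-a}\,\frac{dz}z.
\]
The Borodin--Okounkov identity \cite{BO} turns \eqref{e:toep} into
\[
\P(G\le t)=\det(1-K)_{\ell^2(\{t+1,t+2,\dots\})},\qquad K(a,b)=\sum_{r\ge0}I_{M,N}(a+r)I_{N,M}(b+r).
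\]
For $a\ge0$ the unit circle may be replaced by a clockwise contour around $1/\alpha$.

We normalize these functions as follows.
\[
\begin{array}{c|c|c|c|c}
 & S(z) & z_c & \zeta & J_{M,N}\big(\frac{a-g}\sigma\big)\\[2pt]\hline
\text{(E)} & \log f(z)-gz & \frac{\sqrt N}{\sqrt M+\sqrt N} & \sigma(z-z_c) & \sigma e^{az_c}f(z_c)^{-1}I_{M,N}(a)\\[6pt]
\text{(G)} & \log f(z)-g\log z & \frac{\sqrt N+\alpha\sqrt M}{\sqrt M+\alpha\sqrt N} & \sigma\log(z/z_c) & \sigma z_c^{a}f(z_c)^{-1}I_{M,N}(a)
\end{array}
\]
In case (G) the argument $a$ is an integer. In both cases
\begin{equation}\label{e:J}
J_{M,N}(s)=\frac1{2\pi i}\oint e^{S(z)-S(z_c)-s\zeta}\,d\zeta.
\end{equation}
Differentiating three times at $z_c$ and using Taylor's theorem gives
\begin{equation}\label{e:taylor}
S(z)-S(z_c)=\zeta^3/3+O(|\zeta|^4/\sigma)\qquad(|\zeta|\le c\sigma).
\end{equation}

\begin{lemma}\label{l:airy}
For $s\ge-\log\sigma$ we have $|J_{M,N}(s)-\Ai(s)|\le C\sigma^{-1}e^{-s}$. The same holds for $J_{N,M}$.
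\end{lemma}

\begin{proof}
Let $z_0>z_c$ be the point at which $\zeta=1$. In \eqref{e:J} use the circle through $z_0$ with centre $1$ in case (E), and with centre $1/\alpha$ in case (G). Its leftmost point is $z_0$, and it is traversed upwards there. On the circle $\Re S$ is a function of $\Re z$. We claim that its derivative is at most $-c\sigma^2$.

In case (E) the derivative is $N|z|^{-2}-g\le Nz_0^{-2}-g$. Since $Nz_c^{-2}=g$, this is at most $-cN/\sigma$. In case (G) the derivative is
\[
\frac{N(1-\alpha^2)|z|^2-(g+N)|z-\alpha|^2}{\alpha|z|^2|z-\alpha|^2}.
\]
On the circle the numerator is an affine function of $\Re z$ with slope $-2g(1-\alpha^2)/\alpha<0$, so it is largest at $z_0$. We have $N(1-\alpha^2)z_c^2=(g+N)(z_c-\alpha)^2$, and $z/(z-\alpha)$ has negative derivative. Hence the numerator at $z_0$ is at most $-cN/\sigma$. The claim follows.

On the circle, $\Re z-z_0\asymp|z-z_0|^2\asymp\sigma^{-2}|\zeta-1|^2$ and $0\le\Re\zeta-1\le C|\zeta-1|^2/\sigma$. By the claim and \eqref{e:taylor}, for $s\ge-\log\sigma$ the integrand in \eqref{e:J} is therefore at most $Ce^{-s}e^{-c|\zeta-1|^2}$ in modulus.

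The part of the circle with $|z-z_0|>\sigma^{-3/4}$ thus contributes $O(\sigma^{-1}e^{-s})$. On the remaining arc $|\zeta|\le C\sigma^{1/4}$, and by \eqref{e:taylor} replacing the integrand by $e^{\zeta^3/3-s\zeta}$ costs $O(\sigma^{-1}e^{-s})$. Extend this arc in the $\zeta$-plane by two vertical rays. On the rays $1\le\Re\zeta\le1+C\sigma^{-1/2}$ and $|\Im\zeta|\ge c\sigma^{1/4}$. There $|e^{\zeta^3/3-s\zeta}|\le Ce^{-s}e^{-(\Im\zeta)^2}$, so the rays also cost $O(\sigma^{-1}e^{-s})$. The resulting integral is $\Ai(s)$. The argument applies equally to $(N,M)$.
\end{proof}

\subsection{Comparison with the Tracy--Widom law}
Interchanging $M$ and $N$ replaces $f(z_c)$ by its reciprocal. It replaces $z_c$ by $1-z_c$ in case (E) and by $1/z_c$ in case (G). Conjugate $K(a,b)$ by $e^{z_c(a-b)}$ or $z_c^{a-b}$ respectively, which leaves the Fredholm series unchanged. After rescaling we obtain
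\[
\P(G\le g+\sigma y)=\det(1-B_1B_2)_{L^2(0,\infty)}.
\]
In case (E), $B_1$ and $B_2$ have kernels $J_{M,N}(y+s+r)$ and $J_{N,M}(y+s+r)$. In case (G) we identify sequences with step functions of step length $1/\sigma$, and the kernels are the same with the arguments shifted by $O(1/\sigma)$. By \cite{TW}, $F(y)=\det(1-B^2)$, where $B$ has kernel $\Ai(y+s+r)$.

Let $y\ge-(\log\sigma)^{2/5}$. Lemma \ref{l:airy} and the bound $|\Ai'(s)|\le Ce^{-s}$, $s\in\R$, give the Hilbert--Schmidt estimate $\|B_i-B\|_2\le C\sigma^{-1}e^{-y}$. Also $\|B\|_2\le C(1+|y|)$ for $y\le0$, and $\|B\|_2\le Ce^{-y}$ for $y\ge0$. For trace class operators we have \cite[Theorem 3.4]{Si}
\[
|\det(1-K_1)-\det(1-K_2)|\le\|K_1-K_2\|_1\exp\big(1+\|K_1\|_1+\|K_2\|_1\big).
\]
It follows that
\[
\big|\P(G\le g+\sigma y)-F(y)\big|\le\begin{cases}C\sigma^{-1}e^{-y},&y\ge0,\\ C\sigma^{-1}e^{C(1+y^2)}\le C\sigma^{-9/10},&-(\log\sigma)^{2/5}\le y\le0.\end{cases}
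\]
By \eqref{e:tw}, $F_-((\log\sigma)^{2/5})\le C\sigma^{-1}$. So monotonicity extends the bound $C\sigma^{-9/10}$ to all smaller $y$. This proves the first assertion of \eqref{e:goal}. Together with \eqref{e:tw}, it also proves the upper tail half of the second.

\subsection{The left tail}
The function $t\mapsto\P(G\le t)$ is log-concave, on $\R$ in case (E) and on $\Z$ in case (G). Stronger statements appear in \cite{BKM}; here is a short argument.

In case (E), $G$ is a convex function of weights with a log-concave joint density, so Pr\'ekopa's theorem \cite{Pr} applies. In case (G), the Desnanot--Jacobi identity shows that $D_t^2-D_{t-1}D_{t+1}$ is a product of two minors of the doubly infinite Toeplitz matrix in \eqref{e:toep}. That matrix is a finite product of bidiagonal matrices with nonnegative entries. By the Cauchy--Binet formula, all its minors are nonnegative.

Let $t_0=\lfloor g\rfloor$ and $t_1=\lfloor g-\sigma\rfloor$. The first assertion of \eqref{e:goal} gives $\P(G\le t_1)/\P(G\le t_0)\le1-c$. By log-concavity,
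\[
\P(G\le t)\le(1-c)^{(t_1-t)/(t_0-t_1)}\qquad(t\le t_1).
\]
Since $t_0-t_1\le\sigma+1$, this gives $\P(G\le g-\sigma y)\le Ce^{-cy}$. The proof of \eqref{e:goal}, and of Proposition \ref{p:one}, is complete.\qed

\end{document}
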